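\documentclass[11pt,a4paper,oneside,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumitem}
\usepackage{stmaryrd}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\llbracket{#1}\rrbracket}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\deficit}{\mathrm{def}}

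\title{A short proof of Simonovits's theorem in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $H$ be an edge-critical, strictly $2$-balanced graph of chromatic number $r+1 \ge 3$.
  Hoshen and Samotij proved that, once $p \ge (\theta_H+\eps) n^{-1/m_2(H)} (\log n)^{1/(e_H-1)}$, asymptotically almost surely all largest $H$-free subgraphs of $G_{n,p}$ are $r$-partite. The explicit constant $\theta_H$ is known to be optimal.
  We give a short proof of this theorem, with the same constant and for the whole range of $p$.
  The rigidity theory of maximum cuts used in earlier arguments is replaced by a version of Janson's inequality that applies to all nearly largest cuts at once and has a one-page proof.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Tur\'an's theorem~\cite{Tur41}, a $K_{r+1}$-free subgraph of $K_n$ with the maximum number of edges must be $r$-partite.
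Simonovits~\cite{Sim68} extended this from cliques to all \emph{edge-critical} graphs, those whose chromatic number can be lowered by deleting one edge.
Call a graph \emph{$H$-Simonovits} if all of its largest $H$-free subgraphs are $(\chi(H)-1)$-partite.

\begin{thm}[\cite{Sim68}]
  For each edge-critical graph $H$, all but finitely many complete graphs are $H$-Simonovits.
\end{thm}

Babai, Simonovits, and Spencer~\cite{BabSimSpe90} asked for which $p$ the random graph $G_{n,p}$ has this property asymptotically almost surely (a.a.s.), and showed that $p \ge 1/2$ is enough when $H$ is an odd cycle.
For cliques, Brightwell, Panagiotou, and Steger~\cite{BriPanSte12} reached $p \ge n^{-c}$ with a small constant $c > 0$.
The correct exponent is governed by the \emph{$2$-density}
\[
  m_2(H) \coloneqq \max\left\{\frac{e_J-1}{v_J-2} : J \subseteq H,\ e_J \ge 2\right\}.
\]
The graph $H$ is \emph{strictly $2$-balanced} if $J = H$ is the only subgraph attaining this maximum.
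The following approximate statement is due to Conlon and Gowers for strictly $2$-balanced graphs, and to Samotij in general.

\begin{thm}[\cite{ConGow16,Sam14}]
  \label{thm:stability}
  Let $H$ be a nonbipartite graph and let $\beta > 0$. There is a constant $C$ such that, if $p \ge Cn^{-1/m_2(H)}$, then a.a.s.\ each largest $H$-free subgraph of $G_{n,p}$ has a set of at most $\beta n^2p$ edges whose deletion leaves a $(\chi(H)-1)$-partite graph.
\end{thm}

The exact statement needs an additional power of $\log n$.
DeMarco and Kahn~\cite{DeMKah15Man,DeMKah15Tur} located the threshold for cliques up to a constant factor, and Hoshen and Samotij~\cite{HosSam} then treated all edge-critical, strictly $2$-balanced graphs, with an explicit constant.
To define it, put $r \coloneqq \chi(H)-1$. Let $K_r(m)$ be the complete $r$-partite graph with classes of size $m$ and let $K_r(m)^+$ be $K_r(m)$ with one extra edge inside a class.
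An edge-critical $H$ is contained in $K_r(v_H)^+$.
Writing $N(H,G)$ for the number of copies of $H$ in $G$, define positive constants $\pi_H$ and $\theta_H$ by
\begin{equation}
  \label{eq:theta}
  \pi_H \coloneqq \lim_{m \to \infty} \frac{N(H, K_r(m)^+)}{m^{v_H-2}}
  \qquad\text{and}\qquad
  r^{2-v_H} \pi_H \theta_H^{e_H-1} = 2 - \frac{1}{m_2(H)}.
\end{equation}

\begin{thm}[\cite{HosSam}]
  \label{thm:main}
  Let $H$ be nonbipartite, edge-critical, and strictly $2$-balanced, and let $\eps > 0$. Then $G_{n,p}$ is a.a.s.\ $H$-Simonovits whenever
  \begin{equation}
    \label{eq:p}
    p \ge (\theta_H+\eps) \cdot n^{-\frac{1}{m_2(H)}} (\log n)^{\frac{1}{e_H-1}}.
  \end{equation}
\end{thm}

Hoshen, Samotij, and Zhukovskii~\cite{HosSamZhu} showed that $\theta_H$ cannot be replaced by a smaller constant.

The purpose of this paper is to give a short proof of Theorem~\ref{thm:main}.
As in~\cite{DeMKah15Tur,HosSam}, we start from Theorem~\ref{thm:stability}. The only other result that we use without proof is the Chernoff bound.

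The main difficulty is that the cut associated with a largest $H$-free subgraph depends on the random graph.
For a fixed cut, Janson's inequality gives the estimates one needs, but there are far too many cuts for a union bound.
In~\cite{DeMKah15Tur,HosSam}, this is overcome by modifying the graph, in a multi-stage random process, until it becomes \emph{rigid}, meaning that its maximum cuts agree on almost all vertices, and then applying Harris's inequality to their common \emph{core}.
We prove instead that a form of Janson's inequality holds for all nearly largest cuts simultaneously, with the same leading term in the exponent as for one cut (Theorem~\ref{thm:Janson}).
Its proof uses no information about the structure of maximum cuts.

Thus rigidity, cores, and the modification process~\cite[Sections~7 and~8]{HosSam} are not needed. Neither are the upper-tail bounds for rooted subgraph counts and the explicit sparsifications that support them~\cite[Sections~4.2 and~9.1]{HosSam}.
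We also replace the analysis of overlapping neighbourhoods in~\cite[Section~4.3]{HosSam} by one application of the R\"odl--Ruci\'nski deletion lemma, and we do not need the theorem of Alon, Shapira, and Sudakov~\cite{AloShaSud09} for $p$ close to one.

\subsection{Related work}

Several parts of our argument come from earlier work.
The reduction to a low-degree and a high-degree case, the thinning of the low-degree graph by an edge-colouring, the families of partial copies of $H$ used in the two cases, and the counting in Lemma~\ref{lemma:low} follow Hoshen and Samotij~\cite{HosSam}, who build on~\cite{BalMorSamWar16,DeMKah15Tur}.
Random sparsification of these families is also used in~\cite{HosSam}.
The proof of Theorem~\ref{thm:Janson} is modelled on Janson's differential inequality for the Laplace transform~\cite{Jan90}.
The fact that a maximum cut remains maximum when crossing edges are added is exploited in~\cite{BriPanSte12,DeMKah15Tur}. The new point is to use it for a different optimisation problem, in which a cut is charged for the partial copies of $H$ that it contains.

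A simpler approach to rigidity was found in~\cite{HosSamZhu} and used there for the lower bound on the threshold. It concerns cuts within $o(\sqrt{np})$ edges of the maximum and has polynomially small error probabilities, whereas the proof of Theorem~\ref{thm:main} involves much smaller cuts and much rarer events.
Hoshen's recent sharp threshold for the Fano plane~\cite{Hos26} again follows the route of~\cite{HosSam}.
We know of no earlier proof of Theorem~\ref{thm:main} that avoids rigidity.

\subsection{Notation}

We identify subgraphs of $K_n$ with their edge sets and write $\Delta(G)$ for the maximum degree of $G$.
A \emph{cut} is a partition $\Pi = (V_1, \dotsc, V_r)$ of $\br{n} \coloneqq \{1, \dotsc, n\}$. It is \emph{$\beta$-balanced} if each part has $(1\pm\beta)n/r$ vertices.
As in~\cite{DeMKah15Tur}, $\inn(\Pi)$ is the set of pairs lying inside a part and $\ext(\Pi) \coloneqq K_n \setminus \inn(\Pi)$. We set
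\[
  b(G) \coloneqq \max_\Pi e(G \cap \ext(\Pi))
  \qquad\text{and}\qquad
  \deficit(\Pi;G) \coloneqq b(G) - e(G \cap \ext(\Pi)).
\]

A \emph{family} is a finite collection $\cF$ of subsets of $K_n$. Repetitions are allowed, and repeated members count as distinct.
It is \emph{$s$-uniform} if every member consists of $s$ pairs.
For $G \subseteq K_n$, we write $\cF[G]$ for the family of members contained in $G$, and we say that $G$ \emph{avoids} $\cF$ if there are none. Finally,
\[
  \mu_p(\cF) \coloneqq \sum_{\omega \in \cF} p^{|\omega|}
  \qquad\text{and}\qquad
  \Delta_p(\cF) \coloneqq \sum_{(\omega,\omega')} p^{|\omega \cup \omega'|},
\]
where $(\omega,\omega')$ ranges over the ordered pairs of distinct members of $\cF$ that intersect.

\section{Outline of the proof}
\label{sec:outline}

Fix $H$, $\eps$, and $p = p(n)$ as in Theorem~\ref{thm:main}, and let $G \sim G_{n,p}$.
Let $\beta = \beta(n)$ be a function tending to zero, to be supplied by Lemma~\ref{lemma:beta}.

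\begin{dfn}
  Let $F \subseteq G$ be $H$-free, let $\Pi = (V_1, \dotsc, V_r)$ be a largest cut of $F$, and write $I \coloneqq F \cap \inn(\Pi)$ and $m \coloneqq e(I)$.
  The pair $(F,\Pi)$ is a \emph{counterexample} if $e(F) \ge b(G)$, the cut $\Pi$ is $\beta$-balanced, and $0 < m \le \beta n^2p$.
\end{dfn}

By Theorem~\ref{thm:stability}, it will be enough to rule out counterexamples.
Each of them satisfies
\begin{equation}
  \label{eq:large}
  e(F \cap \ext(\Pi)) \ge b(G) - m.
\end{equation}
Since moving a vertex to another part cannot enlarge the cut $\Pi$ of $F$, we also know that
\begin{equation}
  \label{eq:unfriendly}
  \text{every vertex $v$ has at least $\deg_I(v)$ $F$-neighbours in each part of $\Pi$.}
\end{equation}
All our probabilistic estimates concern events of the following kind.

\begin{dfn}
  For a family $\cF$ and reals $\mu, d \ge 0$, let $\cB_p(\cF,\mu,d)$ be the set of graphs $G \subseteq K_n$ for which there is a cut $\Pi$ such that $\mu_p(\cF[\ext(\Pi)]) \ge \mu$ and some subgraph of $G \cap \ext(\Pi)$ with at least $b(G)-d$ edges avoids $\cF$.
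\end{dfn}

\begin{obs}
  \label{obs:main}
  Let $(F,\Pi)$ be a counterexample, let $Q \subseteq F$, and let $\cF$ be a family such that $\omega \cup Q$ contains a copy of $H$ for every $\omega \in \cF$.
  Then $G \in \cB_p(\cF,\mu,d)$ whenever $\mu \le \mu_p(\cF[\ext(\Pi)])$ and $d \ge m$.
\end{obs}

Indeed, $F \cap \ext(\Pi)$ avoids $\cF$ because $F$ is $H$-free, and it is large enough by~\eqref{eq:large}.
Theorem~\ref{thm:Janson} below bounds the probability of $\cB_p(\cF,\mu,d)$ without a union bound over cuts, so it remains to choose $Q$ and $\cF$ and to take a union bound over $Q$.
The choice depends on the degrees in $I$.
Given a constant $\eta > 0$, call a counterexample \emph{low-degree} if at least $m/2$ edges of $I$ have both endpoints of $I$-degree less than $\eta np$, and \emph{high-degree} otherwise.
We prove the following three statements in Sections~\ref{sec:low}, \ref{sec:high}, and~\ref{sec:dense}, respectively.

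\begin{prop}
  \label{prop:low}
  If $p \to 0$ and $\eta = \eta(H,\eps) > 0$ is sufficiently small, then a.a.s.\ there is no low-degree counterexample.
\end{prop}

\begin{prop}
  \label{prop:high}
  If $p \to 0$, then for each constant $\eta > 0$ a.a.s.\ there is no high-degree counterexample.
\end{prop}

\begin{prop}
  \label{prop:dense}
  If $p \to p_* \in (0,1]$, then a.a.s.\ there is no counterexample.
\end{prop}

\subsection{Constants}

We assume throughout that $n$ is large.
Constants hidden in $O(\cdot)$ depend only on $H$ and $\eps$; in particular, they do not depend on $\eta$.
All $o(\cdot)$ terms are uniform over the graphs, cuts, and vertex sets under consideration. We set
\[
  \Lambda \coloneqq n^{v_H-2}p^{e_H-1}.
\]
Since $m_2(H) = (e_H-1)/(v_H-2) > 1$, assumption~\eqref{eq:p} implies that $\Lambda \ge \theta_H^{e_H-1}\log n$ and that $np$ exceeds a fixed positive power of $n$.

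\section{Tools and preliminaries}

\subsection{Janson's inequality for large cuts}

In the next theorem, $p \in [0,1]$ is arbitrary.
The parameter $q$ is the density of a random sparsification of $\cF$, which is useful when $\Delta_p(\cF)$ is large.

\begin{thm}
  \label{thm:Janson}
  Let $\cF$ be an $s$-uniform family, where $s \ge 1$.
  Let $G \subseteq K_n$ be a random graph in which all pairs appear independently, those in $\bigcup \cF$ with probability $p$ and the others with arbitrary probabilities.
  For all $\mu, d \ge 0$ and $q, z \in (0,1]$,
  \[
    \Pr\big(G \in \cB_p(\cF,\mu,d)\big) \le z^{-d} \exp\Big(-(1-z)q\mu + z^{-s}\big(spq\,\mu_p(\cF) + q^2\Delta_p(\cF)\big)\Big).
  \]
\end{thm}

The idea is to select the cut that has the largest subgraph avoiding $\cF$.
If we add to the graph a new, isolated member of $\cF$ that crosses this cut, then the cut gains $s-1$ edges.
No cut can gain more: either it misses one of the $s$ new edges, or it contains all of them and has to give one up.
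So the selected cut does not move, and it can be treated as fixed.

\begin{proof}
  Let $\cC$ be the set of cuts $\Pi$ with $\mu_p(\cF[\ext(\Pi)]) \ge \mu$.
  We may assume that $\cC$ is nonempty, and we fix a linear order on it.
  A \emph{state} is a pair $\xi = (G,\cG)$ with $G \subseteq K_n$ and $\cG \subseteq \cF$.
  For $\Pi \in \cC$, let $a_\Pi(\xi)$ be the largest number of edges in a subgraph of $G \cap \ext(\Pi)$ that avoids $\cG$.
  Let $\Pi(\xi)$ be the first cut in $\cC$ that maximises $a_\Pi(\xi)$, and put
  \[
    Y(\xi) \coloneqq b(G) - \max_{\Pi \in \cC} a_\Pi(\xi).
  \]
  This is a nonnegative integer, and $Y(\xi) \le d$ whenever $G \in \cB_p(\cF,\mu,d)$.

  Say that $\omega \in \cF$ is \emph{counted} in $\xi$ if $\omega \in \cG[G \cap \ext(\Pi(\xi))]$ and $\omega$ is disjoint from all other members of $\cG[G]$.
  Say that $\omega$ is \emph{blocked} in $\xi$ if $\omega \cap G \neq \emptyset$, or if some other member $\omega' \in \cG$ intersects $\omega$ and satisfies $\omega' \setminus \omega \subseteq G$.
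  Write $\xi + \omega \coloneqq (G \cup \omega, \cG \cup \{\omega\})$.

  \begin{claim}
    \label{claim:Y}
    The following hold for every state $\xi = (G,\cG)$.
    \begin{enumerate}[label=(\alph*)]
    \item \label{item:count}
      At most $Y(\xi)$ members of $\cF$ are counted in $\xi$.
    \item \label{item:Lipschitz}
      Adding a member to $\cG$ does not decrease $Y$, and adding an edge to $G$ decreases $Y$ by at most one.
    \item \label{item:switch}
      If $\omega \in \cF[\ext(\Pi(\xi))]$ is not blocked in $\xi$, then $\omega$ is counted in $\xi+\omega$ and $Y(\xi+\omega) \le Y(\xi)+1$.
    \end{enumerate}
  \end{claim}
  \begin{proof}
    The counted members are pairwise disjoint subsets of $G \cap \ext(\Pi(\xi))$, a graph with at most $b(G)$ edges, and a subgraph avoiding $\cG$ misses an edge of each. This gives~\ref{item:count}.
    For~\ref{item:Lipschitz}, note that enlarging $\cG$ cannot increase any $a_\Pi$, while a new edge of $G$ increases each $a_\Pi$ by at most one and does not decrease $b$.

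    In~\ref{item:switch}, the members of $\cG \cup \{\omega\}$ contained in $G \cup \omega$ are those of $\cG[G]$ together with $\omega$, and $\omega$ is disjoint from $G$. Hence, for every $\Pi \in \cC$,
    \[
      a_\Pi(\xi+\omega) = a_\Pi(\xi) + \min\big\{|\omega \cap \ext(\Pi)|,\, s-1\big\}.
    \]
    The increment equals $s-1$ for $\Pi(\xi)$ and is at most $s-1$ for all other cuts.
    Therefore $\Pi(\xi+\omega) = \Pi(\xi)$, and so $\omega$ is counted in $\xi+\omega$.
    As $b(G \cup \omega) \le b(G)+s$, we also get $Y(\xi+\omega) \le Y(\xi)+1$.
  \end{proof}

  Now let $\xi = (G,\cG)$ be random, where $G$ is the graph in the statement and $\cG$ contains each member of $\cF$ with probability $q$, independently of the other members and of~$G$.
  Write $Y = Y(\xi)$ and $g(y) \coloneqq \Ex[y^Y]$, and let $y \in [z,1]$.
  Conditioned on the event that $\omega \subseteq G$ and $\omega \in \cG$, which has probability $qp^s$, the state is distributed as $\xi+\omega$.
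  So parts~\ref{item:count} and~\ref{item:switch} of the claim give
  \begin{align*}
    y g'(y) = \Ex[Y y^Y]
    &\ge \sum_{\omega \in \cF} \Ex\big[y^Y \one\{\omega \text{ is counted in } \xi\}\big] \\
    &= qp^s \sum_{\omega \in \cF} \Ex\big[y^{Y(\xi+\omega)} \one\{\omega \text{ is counted in } \xi+\omega\}\big] \\
    &\ge qp^s \sum_{\omega \in \cF} \Ex\Big[y^{Y+1} \big(\one\{\omega \subseteq \ext(\Pi(\xi))\} - \one\{\omega \text{ is blocked in } \xi\}\big)\Big].
  \end{align*}
  Since $\Pi(\xi) \in \cC$, we always have $p^s\sum_\omega \one\{\omega \subseteq \ext(\Pi(\xi))\} \ge \mu$. Thus
  \begin{equation}
    \label{eq:derivative}
    g'(y) \ge q\mu \, g(y) - qp^s \sum_{\omega \in \cF} \Ex\big[y^Y \one\{\omega \text{ is blocked in } \xi\}\big].
  \end{equation}
  The same kind of conditioning and part~\ref{item:Lipschitz} show that, for every $e \in \omega$ and $\omega' \in \cF$,
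  \begin{align*}
    \Ex\big[y^Y \one\{e \in G\}\big] &\le p \cdot y^{-1} g(y), \\
    \Ex\big[y^Y \one\{\omega' \in \cG,\ \omega' \setminus \omega \subseteq G\}\big] &\le qp^{|\omega' \setminus \omega|} \cdot y^{-s} g(y).
  \end{align*}
  We sum these bounds over the ways in which $\omega$ can be blocked and substitute into~\eqref{eq:derivative}. This yields
  \[
    \frac{g'(y)}{g(y)} \ge q\mu - z^{-s}\big(spq\,\mu_p(\cF) + q^2\Delta_p(\cF)\big)
    \qquad \text{for all } y \in [z,1].
  \]
  Integrate over $[z,1]$ and use $g(1) = 1$. The theorem follows because $\Pr(Y \le d) \le z^{-d}g(z)$ by Markov's inequality.
\end{proof}

\subsection{Two standard inequalities}

The Chernoff bound (see~\cite[Theorem~2.1]{JanLucRuc00}) states that a binomial random variable $X$ satisfies $\Pr(|X-\Ex X| \ge t) \le 2\exp(-t^2/(2\Ex X + t))$ for all $t > 0$.
We also need a weighted form of the deletion lemma of R\"odl and Ruci\'nski~\cite{RodRuc95} (see also~\cite{JanRuc04}), and we recall its proof.

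\begin{lemma}
  \label{lemma:deletion}
  Let $s,t \ge 1$ be integers and let $\Omega$ be a finite set.
  Give each $A \subseteq \Omega$ with $|A| \le s$ a weight $w_A \ge 0$, and let $f(R) \coloneqq \sum_{A \subseteq R} w_A$.
  If $R$ contains each element of $\Omega$ independently with probability $p$, then, with probability at least $1-2^{-t}$, some $R' \subseteq R$ satisfies $|R \setminus R'| \le st$ and $f(R') \le 2\Ex[f(R)]$.
\end{lemma}
\begin{proof}
  Let $E \coloneqq \Ex[f(R)]$; we may assume that $E > 0$.
  Let $S$ be the sum of $w_{A_1} \dotsm w_{A_t}$ over all sequences of $t$ pairwise disjoint subsets of $R$. By independence, $\Ex[S] \le E^t$.
  If no suitable $R'$ exists, then choosing $A_1, \dotsc, A_t$ one at a time shows that $S > (2E)^t$.
  Now apply Markov's inequality.
\end{proof}

\section{Typical properties of random graphs}

The first lemma is deterministic. It is the form in which we use strict $2$-balancedness.

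\begin{lemma}
  \label{lemma:balanced}
  There is a constant $\lambda = \lambda(H) > 0$ such that every $J \subseteq H$ with $e_J \ge 1$ satisfies $n^{v_H-v_J}p^{e_H-e_J} \le \Lambda$. If moreover $v_J \ge 3$ and $J \neq H$, then $n^{v_H-v_J}p^{e_H-e_J} \le n^{-\lambda}\Lambda$.
\end{lemma}
\begin{proof}
  The ratio of $\Lambda$ to the left-hand side is $n^{v_J-2}p^{e_J-1} \ge n^{v_J-2-(e_J-1)/m_2(H)}$.
  The last exponent is nonnegative, and it vanishes only when $J = H$ or $v_J = 2$.
\end{proof}

By the Chernoff bound and a union bound, $G$ a.a.s.\ has the following two properties.
\begin{enumerate}[label=(T\arabic*)]
\item \label{item:T1}
  Every vertex has degree $(1+o(1))np$. In particular, $\Delta(G) \le 2np$.
\item \label{item:T2}
  Any two disjoint vertex sets $U$ and $W$ are joined by $p|U||W| + o(n^2p)$ edges.
\end{enumerate}

\begin{lemma}
  \label{lemma:beta}
  There is a function $\beta = \beta(n) \to 0$ such that a.a.s.\ either $G$ is $H$-Simonovits or there is a counterexample.
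\end{lemma}
\begin{proof}
  Let $F$ be a largest $H$-free subgraph of $G$ that is not $r$-partite, and let $\Pi$ be a largest cut of $F$.
  Then $m > 0$, and $e(F) \ge b(G)$ because $r$-partite graphs are $H$-free.
  Since $p \gg n^{-1/m_2(H)}$, Theorem~\ref{thm:stability} shows that a.a.s.\ $m = o(n^2p)$ for all such $F$ and~$\Pi$.
  A uniformly random cut shows that $b(G) \ge (1-1/r)e(G)$, so \eqref{eq:large}, \ref{item:T1}, and~\ref{item:T2} give
  \[
    \Big(1-\frac1r\Big)\frac{n^2}{2} - o(n^2) \le e(\ext(\Pi)) = \Big(1-\frac1r\Big)\frac{n^2}{2} - \frac12\sum_{i=1}^r\Big(|V_i|-\frac nr\Big)^2.
  \]
  Hence $\Pi$ is $o(1)$-balanced.
\end{proof}

The last lemma of this section is needed only in the dense case.

\begin{lemma}
  \label{lemma:common}
  If $p \to p_* > 0$, then there is an integer $t \ge 1$ for which the following holds a.a.s.
  For every set $U$ of at least $n/(2r)$ vertices, among any $t$ pairwise disjoint sets of at most $r$ vertices there is one with at least $p_*^r n/(4r)$ common neighbours in $U$.
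\end{lemma}
\begin{proof}
  Fix $U$ and the sets $T_1, \dotsc, T_t$.
  Their numbers of common neighbours in $U \setminus \bigcup_i T_i$ are independent binomial variables with means at least $(p_*^r-o(1))n/(2r)$.
  So all of them are below $p_*^rn/(4r)$ with probability at most $e^{-atn}$, where $a > 0$ depends only on $p_*$ and~$r$.
  There are at most $2^n(n+1)^{rt}$ choices of the sets, so any $t > 1/a$ works.
\end{proof}

\section{Low-degree case}
\label{sec:low}

Let $\cQ$ be the set of nonempty graphs $Q \subseteq K_n$ with $\Delta(Q) \le 2\sqrt{\eta}\,np/\log n$.
For $Q \in \cQ$, let $\cH_Q$ be the set of copies $K$ of $H$ in $K_n$ such that $V(K)$ spans exactly one edge of $Q$ and this edge belongs to $K$.
The family
\[
  \cF_Q \coloneqq \{K \setminus Q : K \in \cH_Q\}
\]
is $(e_H-1)$-uniform and its members are disjoint from $Q$. Put $\rho \coloneqq r^{2-v_H}\pi_H$.

\begin{lemma}
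  \label{lemma:low}
  Every $Q \in \cQ$ satisfies
  \[
    \mu_p(\cF_Q) = O\big(e(Q)\Lambda\big)
    \qquad\text{and}\qquad
    \Delta_p(\cF_Q) = O\left(e(Q)\Lambda^2 \Big(n^{-\lambda} + \frac{\sqrt{\eta}}{\log n}\Big)\right).
  \]
  If $\Pi$ is a $\beta$-balanced cut with $Q \subseteq \inn(\Pi)$, then $\mu_p(\cF_Q[\ext(\Pi)]) \ge (\rho-o(1))e(Q)\Lambda$.
\end{lemma}
\begin{proof}
  The first estimate holds because each edge lies in $O(n^{v_H-2})$ copies of $H$.
  For the other two, we use the following count.
  Given a set $W$ of at most $v_H$ vertices, the number of copies of $H$ whose vertex set contains $W$ and spans an edge of $Q$ not contained in $W$ is
  \begin{equation}
    \label{eq:count}
    O\big(\Delta(Q)\, n^{v_H-|W|-1}\big).
  \end{equation}
  Indeed, $O(\Delta(Q))$ edges of $Q$ have one endpoint in $W$, and at most $n\Delta(Q)$ have none.

  Let $\Pi$ be as in the statement and let $e \in Q$.
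  By~\eqref{eq:theta}, the graph $\ext(\Pi) \cup \{e\}$ contains at least $(\rho-o(1))n^{v_H-2}$ copies of $H$, and all of them use $e$.
  By~\eqref{eq:count} with $W = e$, all but $o(n^{v_H-2})$ of these belong to $\cH_Q$.
  Summing over $e$ gives the last assertion.

  To bound $\Delta_p(\cF_Q)$, fix $K \in \cH_Q$ and a subgraph $J \subsetneq K$ with an edge outside $Q$.
  We sum $p^{|K' \setminus (K \cup Q)|}$ over those $K' \in \cH_Q$ whose common vertices and edges with $K$ form~$J$.
  If $K$ and $K'$ contain the same edge of $Q$, then $e_J \ge 2$, and by Lemma~\ref{lemma:balanced} the sum is
  \[
    O\big(n^{v_H-v_J}p^{e_H-e_J}\big) = O(n^{-\lambda}\Lambda).
  \]
  Otherwise, $J$ has no edge of $Q$, and the edge of $Q$ in $K'$ is not contained in $V(J)$. By~\eqref{eq:count} and Lemma~\ref{lemma:balanced}, the sum is then
  \[
    O\big(\Delta(Q)\, n^{v_H-v_J-1}p^{e_H-1-e_J}\big) = O\left(\frac{\Delta(Q)}{np}\,\Lambda\right) = O\left(\frac{\sqrt{\eta}}{\log n}\,\Lambda\right).
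  \]
  There are $O(1)$ choices of $J$ for each $K$, so multiplying by $\mu_p(\cF_Q)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:low}]
  Let $L \coloneqq \log(n^2p)$, so that $\log n \le L \le 2\log n$.
  Write $p = x\theta_H n^{-1/m_2(H)}(\log n)^{1/(e_H-1)}$, where $x \ge 1+\eps/\theta_H$. By~\eqref{eq:theta},
  \[
    \rho\Lambda = x^{e_H-1}\Big(2-\frac{1}{m_2(H)}\Big)\log n,
    \qquad\text{whereas}\qquad
    L \le (1+o(1))\,x\Big(2-\frac{1}{m_2(H)}\Big)\log n.
  \]
  As $e_H \ge 3$, there is a constant $\gamma = \gamma(H,\eps) \in (0,1/4]$ such that
  \[
    q \coloneqq \frac{(1+4\gamma)L}{\rho\Lambda} \le 1.
  \]
  This is the only place where the value of $\theta_H$ matters.
  For $Q \in \cQ$, set
  \[
    \mu_Q \coloneqq \frac{1+3\gamma}{1+4\gamma}\cdot\rho\, e(Q)\Lambda
    \qquad\text{and}\qquad
    d_Q \coloneqq 4\sqrt{\eta}\,e(Q)\log n.
  \]

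  Suppose that $(F,\Pi)$ is a low-degree counterexample.
  Then $I$ has a subgraph with at least $m/2$ edges and maximum degree less than $\eta np$, which a greedy edge-colouring splits into fewer than $2\eta np$ matchings.
  Let $Q$ be the union of the $\lceil\sqrt{\eta}\,np/\log n\rceil$ largest of them, or of all of them if there are fewer.
  Then $Q \in \cQ$ and $e(Q) \ge m/(4\sqrt{\eta}\log n)$, that is, $m \le d_Q$.
  By Lemma~\ref{lemma:low} and Observation~\ref{obs:main},
  \begin{equation}
    \label{eq:low-event}
    Q \subseteq G \quad\text{and}\quad G \in \cB_p(\cF_Q,\mu_Q,d_Q).
  \end{equation}

  It remains to show that a.a.s.\ no $Q \in \cQ$ satisfies~\eqref{eq:low-event}.
  Fix $Q$, condition on $Q \subseteq G$, and apply Theorem~\ref{thm:Janson} with $s = e_H-1$, with $q$ as above, and with $z \coloneqq \gamma/2$.
  The main term is
  \[
    (1-z)q\mu_Q = (1-\gamma/2)(1+3\gamma)e(Q)L \ge (1+2\gamma)e(Q)L.
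  \]
  Since $q\Lambda = O(\log n)$, Lemma~\ref{lemma:low} bounds the remaining terms as follows:
  \[
    d_Q\log(1/z) + z^{-s}\big(spq\,\mu_p(\cF_Q) + q^2\Delta_p(\cF_Q)\big) = O\big(\sqrt{\eta} + p + n^{-\lambda}\log n\big) \cdot e(Q)L.
  \]
  This is at most $\gamma e(Q)L$ if $\eta$ is small enough, because $p \to 0$.
  So~\eqref{eq:low-event} has probability at most $p^{e(Q)}(n^2p)^{-(1+\gamma)e(Q)}$.
  There are at most $n^{2j}$ graphs with $j$ edges, so the sum of these probabilities is at most $\sum_{j \ge 1}(n^2p)^{-\gamma j} = o(1)$.
\end{proof}

\section{High-degree case}
\label{sec:high}

Let $h$ be an endpoint of an edge whose deletion makes $H$ $r$-colourable, and let $\ell$ be the degree of $h$.
The graph $H-h$ has chromatic number $r \ge 2$, so $e_H-\ell \ge 1$.

Call a vertex set $X$ \emph{small} if $1 \le |X| \le 2\beta n/\eta$, and let $\nabla X$ be the set of pairs with exactly one vertex in $X$.
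Let $\cH_X$ be the set of copies $K$ of $H$ in $K_n$ that have exactly one vertex in $X$, called the \emph{centre}, and in which the centre has degree $\ell$.
For $Q \subseteq \nabla X$, define the $(e_H-\ell)$-uniform family
\[
  \cF_{X,Q} \coloneqq \{K \setminus \nabla X : K \in \cH_X \text{ and } K \cap \nabla X \subseteq Q\},
\]
with one member for each such $K$. Its members are disjoint from $Q$.

\begin{lemma}
  \label{lemma:high}
  There is a function $\delta = \delta(n) \to 0$ for which the following holds a.a.s.
  For every small set $X$, of size $k$ say, one can delete at most $\eta knp/12$ edges from $G \cap \nabla X$ so that the remaining graph $Q_X$ satisfies $\Delta_p(\cF_{X,Q_X}) \le \delta knp\Lambda^2$.
\end{lemma}
\begin{proof}
  Fix $X$. The function $f(Q) \coloneqq \Delta_p(\cF_{X,Q})$ has the form required in Lemma~\ref{lemma:deletion}, with $\Omega = \nabla X$ and $s = 2\ell$.
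  The expectation of $f(G \cap \nabla X)$ is the sum of $p^{|K \cup K'|}$ over ordered pairs of distinct $K,K' \in \cH_X$ with a common edge outside $\nabla X$.

  We have $\sum_{K \in \cH_X} p^{e_H} = O(kn^{v_H-1}p^{e_H}) = O(knp\Lambda)$.
  Fix $K$ and the graph $J \subsetneq K$ formed by its common vertices and edges with $K'$.
  If $K$ and $K'$ have the same centre, then $v_J \ge 3$ and there are $O(n^{v_H-v_J})$ choices of $K'$.
  If not, then there are $O(kn^{v_H-v_J-1})$ choices.
  Each contributes a further factor $p^{e_H-e_J}$, so Lemma~\ref{lemma:balanced} gives
  \[
    \Ex[f(G \cap \nabla X)] = O\big(knp\Lambda^2(n^{-\lambda} + k/n)\big) = o(knp\Lambda^2).
  \]
  Apply Lemma~\ref{lemma:deletion} with $t \coloneqq \lfloor \eta knp/(24\ell) \rfloor$.
  As $np \gg \log n$, the failure probability $2^{-t}$ is at most $n^{-2k}$, which allows a union bound over all $X$.
\end{proof}

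\begin{proof}[Proof of Proposition~\ref{prop:high}]
  Assume that~\ref{item:T1} and the conclusion of Lemma~\ref{lemma:high} hold, and let $(F,\Pi)$ be a high-degree counterexample.
  The set $X_0$ of vertices of $I$-degree at least $\eta np$ meets more than $m/2$ edges of $I$, so
  \[
    \frac{m}{4np} \le |X_0| \le \frac{2m}{\eta np} \le \frac{2\beta n}{\eta}.
  \]
  Let $X$ be a uniformly random subset of $X_0$ and let $k \coloneqq |X|$.
  With probability at least $1/2$, we have $k \ge |X_0|/2$.
  By~\eqref{eq:unfriendly} and the Chernoff bound, with probability $1-o(1)$ every vertex of $X_0$ has at least $\eta np/3$ $F$-neighbours in each $V_i \setminus X$.
  Fix an $X$ with both properties. It is small, and $m \le 8knp$.

  Let $Q \coloneqq Q_X \cap F$. Then
  \begin{equation}
    \label{eq:admissible}
    \Delta(Q) \le 2np \qquad\text{and}\qquad \Delta_p(\cF_{X,Q}) \le \delta knp\Lambda^2.
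  \end{equation}
  At most $k/2$ vertices of $X$ lose more than $\eta np/6$ edges in passing from $G \cap \nabla X$ to $Q_X$. Each of the others has at least $\eta np/6$ $Q$-neighbours in every $V_i \setminus X$.
  Fix a proper $r$-colouring of $H-h$.
  Embed $H$ by sending $h$ to one of these other vertices and each vertex of colour $i$ into $V_i \setminus X$, with the neighbours of $h$ going to $Q$-neighbours of its image.
  Every such embedding yields a member of $\cF_{X,Q}[\ext(\Pi)]$, so for some constant $c = c(H,\eta) > 0$,
  \[
    \mu_p(\cF_{X,Q}[\ext(\Pi)]) \ge c k (np)^\ell n^{v_H-1-\ell} p^{e_H-\ell} = cknp\Lambda.
  \]
  By Observation~\ref{obs:main},
  \begin{equation}
    \label{eq:high-event}
    Q \subseteq G \quad\text{and}\quad G \in \cB_p(\cF_{X,Q},\, cknp\Lambda,\, 8knp).
  \end{equation}

  Now fix any small set $X$, of size $k$, and any $Q \subseteq \nabla X$ satisfying~\eqref{eq:admissible}.
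  The bound on $\Delta(Q)$ implies that $\mu_p(\cF_{X,Q}) = O(knp\Lambda)$.
  Condition on $Q \subseteq G$ and apply Theorem~\ref{thm:Janson} with $z \coloneqq 1/2$ and $q \coloneqq 16/(c\Lambda)$, which is at most one since $\Lambda \to \infty$.
  As $p$ and $\delta$ tend to zero, the probability of~\eqref{eq:high-event} is at most
  \[
    p^{e(Q)} \cdot 2^{8knp}\exp\big(-8knp + o(knp)\big) \le p^{e(Q)}e^{-2knp}.
  \]
  Since $\sum_{Q \subseteq \nabla X} p^{e(Q)} \le (1+p)^{kn} \le e^{knp}$, the sum of these probabilities over all $X$ and $Q$ is at most $\sum_{k \ge 1} n^k e^{-knp} = o(1)$.
\end{proof}

\section{Dense case}
\label{sec:dense}

Suppose that $p \to p_* > 0$.
The term $spq\,\mu_p(\cF)$ in Theorem~\ref{thm:Janson} is now too large for the previous arguments.
On the other hand, copies of $H$ can be built greedily, so we only need to control the common neighbourhoods of pairs of vertices.
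For this, we apply Theorem~\ref{thm:Janson} to a sparse part of $G$.

\begin{lemma}
  \label{lemma:dense}
  There is a constant $c > 0$ for which the following holds a.a.s.
  If $\Pi$ is a $\beta$-balanced cut with $\deficit(\Pi;G) \le cn$, then any two vertices in the same part of $\Pi$ have at least $cn$ common neighbours in each of the other parts.
\end{lemma}
\begin{proof}
  If $p_* = 1$, then this follows from~\ref{item:T1}, so assume that $p_* < 1$.
  Let $c_1 \coloneqq (1-p_*)^r/(16r)$, choose a constant $\sigma \in (0,p_*)$ with $(r+1)2^{r+1}\sigma \le c_1/4$, and set $c \coloneqq c_1\sigma^{r+1}/8$.
  Write $G = G_0 \cup G_1$, where $G_0 \sim G_{n,p_0}$ and $G_1 \sim G_{n,\sigma}$ are independent and $(1-p_0)(1-\sigma) = 1-p$.

  Consider two vertices $u,v$, a set $Z$ of $r-1$ further vertices, and a set $T \subseteq \{u,v\}$.
  Let $W$ be the set of vertices outside $Z \cup \{u,v\}$ that are $G_0$-adjacent to no vertex of $Z \cup T$ and to every vertex of $\{u,v\} \setminus T$.
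  Let $\cF$ be the family of stars
  \[
    \omega_x \coloneqq \{xy : y \in Z \cup T\}, \qquad x \in W.
  \]
  It is $s$-uniform, where $s \coloneqq |Z \cup T| \le r+1$, and it satisfies $\mu_\sigma(\cF) \le \sigma^sn$ and $\Delta_\sigma(\cF) = 0$.
  Conditioned on $G_0$, the family $\cF$ is fixed and each pair in $\bigcup\cF$ belongs to $G$ with probability~$\sigma$.
  Theorem~\ref{thm:Janson}, with $\sigma$ in place of $p$ and with $q = 1$ and $z = 1/2$, gives
  \[
    \Pr\big(G \in \cB_\sigma(\cF, c_1\sigma^sn, 2cn) \mid G_0\big) \le 2^{2cn}\exp\big(-c_1\sigma^sn/2 + s2^s\sigma^{s+1}n\big) \le (2/e)^{2cn}.
  \]
  So a.a.s.\ this event fails for all of the $O(n^{r+1})$ choices of $u$, $v$, $Z$, and $T$.
  Assume this, and assume that the complement of $G$ satisfies the conclusion of Lemma~\ref{lemma:common}.

  Suppose now that $\Pi$ is as in the statement and that $u,v \in V_i$ have fewer than $cn$ common neighbours in $V_j$, where $j \neq i$.
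  There are linearly many pairwise disjoint sets that avoid $u$ and $v$ and consist of one vertex from each part other than $V_j$.
  By Lemma~\ref{lemma:common}, one such set $Z$ has at least $4c_1n$ common non-neighbours in $V_j$.
  For one of the four choices of $T$, at least $c_1n$ of these vertices lie in $W$.
  By the choice of $Z$, the star $\omega_x$ is contained in $\ext(\Pi)$ if and only if $x \in V_j$.
  Hence $\mu_\sigma(\cF[\ext(\Pi)]) \ge c_1\sigma^sn$.
  Moreover, if $\omega_x \subseteq G \cap \ext(\Pi)$, then $x$ is a common neighbour of $u$ and $v$ in $V_j$.
  So deleting fewer than $cn$ edges from $G \cap \ext(\Pi)$ leaves a graph that avoids $\cF$.
  This means that $G \in \cB_\sigma(\cF, c_1\sigma^sn, 2cn)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
  Assume that~\ref{item:T2} and the conclusions of Lemmas~\ref{lemma:common} and~\ref{lemma:dense} hold, with constants $t$ and $c$.
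  We may decrease $c$ so that $c \le p_*^r/(4r)$. Put $\zeta \coloneqq c/(10rt)$.
  Let $(F,\Pi)$ be a counterexample and let $D \coloneqq (G \setminus F) \cap \ext(\Pi)$. By~\eqref{eq:large},
  \begin{equation}
    \label{eq:D}
    e(D) + \deficit(\Pi;G) \le m = o(n^2).
  \end{equation}

  We first show that, for any sets $U_i \subseteq V_i$ of size at least $\zeta n$, the graph $F$ contains a copy of $K_r(v_H)$ with its $i$th class in $U_i$ for every $i$.
  By~\ref{item:T2} and~\eqref{eq:D}, if $W \subseteq V_j$ has linear size, then all but $o(n)$ vertices outside $V_j$ have at least $p_*|W|/2$ $F$-neighbours in $W$.
  So we can choose the $rv_H$ vertices one at a time. Each time, we take a new vertex of the appropriate $U_i$ that is $F$-adjacent to at least a $p_*/2$ fraction of every other $U_j$, and we shrink those sets to its neighbourhood.

  As $F$ is $H$-free, it does not contain $K_r(v_H)^+$. This has two consequences.
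  First, no vertex has $\zeta n$ $F$-neighbours in every part, so $\Delta(I) < \zeta n$ by~\eqref{eq:unfriendly}.
  Second, for every $uv \in I$ there is a part, other than their own, in which $u$ and $v$ have fewer than $\zeta n$ common $F$-neighbours.

  Let $M$ be a maximal matching in $I$. It is nonempty, and $m \le 2\zeta n|M|$.
  Call $uv \in M$ \emph{poor} if $u$ and $v$ have fewer than $cn$ common $G$-neighbours in some part other than their own, and let $P$ be the number of poor edges.
  Lemma~\ref{lemma:common} gives $P \le rt$, and Lemma~\ref{lemma:dense} gives $\deficit(\Pi;G) > cn$ if $P > 0$.
  Hence $\deficit(\Pi;G) \ge Pcn/(rt)$.
  Every other edge of $M$ meets at least $(c-\zeta)n \ge cn/2$ edges of $D$, by the second consequence above.
  An edge of $D$ meets at most two edges of $M$, so $e(D) \ge (|M|-P)cn/4$.
  Now~\eqref{eq:D} yields
  \[
    \frac{cn}{4rt}\,|M| \le e(D) + \deficit(\Pi;G) \le m \le 2\zeta n|M| = \frac{cn}{5rt}\,|M|,
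  \]
  which is impossible.
\end{proof}

\section{The proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  If the theorem were false, there would be a sequence of values of $n$ along which the probability that $G$ is not $H$-Simonovits stays bounded away from zero and $p$ converges to some $p_* \in [0,1]$.
  We work along this sequence, with $\beta$ given by Lemma~\ref{lemma:beta}.
  If $p_* = 0$, then we take $\eta$ from Proposition~\ref{prop:low}, and Propositions~\ref{prop:low} and~\ref{prop:high} show that a.a.s.\ there is no counterexample.
  If $p_* > 0$, then Proposition~\ref{prop:dense} shows the same.
  By Lemma~\ref{lemma:beta}, the graph $G$ is a.a.s.\ $H$-Simonovits, a contradiction.
\end{proof}

\end{document}
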